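\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp Bounds on the Scattering Variance Ratio of Complicated Wave
Scattering Systems at Arbitrary Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random coupling model of a time-reversal-invariant chaotic cavity, the
normalized impedance variance ratio $\Xi_{Z_{rmt}}$ depends only on the loss.
The scattering variance ratio $\Xi_S$ is close to it at high loss, but
otherwise depends on the port coupling and on short ray trajectories. In this
paper we prove that $\Xi_{Z_{rmt}}$ controls $\Xi_S$ at every loss. For two
ports with the same transmission coefficient $T$, and for arbitrary short ray
trajectories, $1/\Xi_S-2\le(1-T)(1/\Xi_{Z_{rmt}}-2)$. Neither factor on the
right can be reduced. When the average impedance matrix is diagonal, we prove
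further that $(1/\Xi_S-2)/(1-T)$ is strictly decreasing in $T$. In that case
$\Xi_S$ rises monotonically with the coupling and covers exactly the interval
$(\Xi_{Z_{rmt}},1/2]$. The proofs rest on closed expressions for the variances
at fixed reflection eigenvalues. A condition on the two transmission
coefficients is necessary, since very unequal ports can make $\Xi_S$
arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

Compound nuclei, quantum dots and large microwave enclosures all scatter waves
in a way that is very sensitive to small changes of the system. Their
scattering properties are therefore described statistically, and random matrix
theory (RMT) supplies the part of the statistics that is common to all of them
\cite{VWZ,FS26}.

A measurement also contains features of the particular system, chiefly the
mismatch of the ports and the short ray trajectories that connect them. The
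random coupling model (RCM) \cite{ZAO,Hart} collects these in the average
impedance matrix $\mathbf Z_{avg}=\mathbf R_{avg}+i\mathbf X_{avg}$, with
$\mathbf R_{avg}$ positive definite. In units of the characteristic impedance
of the lines, the impedance and scattering matrices are
\begin{equation}\label{rcm}
\mathbf Z=i\mathbf X_{avg}+\mathbf R_{avg}^{1/2}\mathbf Z_n\mathbf R_{avg}^{1/2},
\qquad
\mathbf S=(\mathbf Z-\mathbf 1)(\mathbf Z+\mathbf 1)^{-1}.
\end{equation}
The distribution of the normalized impedance $\mathbf Z_n$ depends only on the
loss parameter $\alpha$, which is the absorption half-width of a resonance
divided by the mean mode spacing. We consider two ports and preserved time
reversal invariance, corresponding to the Gaussian orthogonal ensemble (GOE).
The quantities of interest are the variance ratios
\begin{equation}
\Xi_Z=\frac{\Var[Z_{12}]}{\sqrt{\Var[Z_{11}]\Var[Z_{22}]}},\qquad
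\Xi_S=\frac{\Var[S_{12}]}{\sqrt{\Var[S_{11}]\Var[S_{22}]}}.
\end{equation}
The reciprocal $1/\Xi_S$ is the elastic enhancement factor of nuclear reaction
theory.

Zheng \textit{et al.} showed that for diagonal $\mathbf Z_{avg}$ the ratio
$\Xi_Z$ is a universal function $\Xi_{Z_{rmt}}(\alpha)$, and that
$\Xi_S\simeq\Xi_Z$ when $\alpha\gg1$ \cite{Zheng}. They obtained the coupling
dependence of $\Xi_S$ by simulation at $\alpha=0$ and $\alpha=5$. Yeh
\textit{et al.} extended the experimental tests down to $\alpha=0.02$ and took
short ray trajectories into account \cite{Yeh}. They concluded that $\Xi_Z$ is
universal when the off-diagonal part of $\mathbf R_{avg}$ is negligible, whereas
$\Xi_S$ is nonuniversal outside the high loss regime.

An exact expression for $\Xi_S$ follows from the triple integral of
Verbaarschot, Weidenm\"uller and Zirnbauer \cite{VWZ}. Verbaarschot studied its
expansions for weak and strong resonance overlap \cite{V86}. Savin, Fyodorov and
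Sommers discussed both enhancement factors with absorption, including their
limiting values 2 and 3 \cite{SFS}. Between these limits the enhancement factor
has been studied through expansions, numerical integration, fitted formulas and
measurements \cite{SZ,KTW,Dietz}. That it lies between 2 and 3 for equivalent
channels, and falls as they are opened, is familiar from this work. We are not
aware of a proof of these properties at general loss, or of an inequality that
relates $\Xi_S$ to $\Xi_{Z_{rmt}}$.

The goal of this paper is to replace the high loss relation
$\Xi_S\simeq\Xi_Z$ by sharp statements that hold for every $\alpha\ge0$. We call
the ports \emph{equally coupled} if their transmission coefficients agree,
\begin{equation}\label{Tdef}
T=1-|\av{S_{11}}|^2-|\av{S_{12}}|^2=1-|\av{S_{22}}|^2-|\av{S_{12}}|^2 .
\end{equation}
Our main result is that for equally coupled ports, with no other restriction on
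$\mathbf Z_{avg}$,
\begin{equation}\label{main}
\frac1{\Xi_S}-2\;\le\;(1-T)\,\kappa_0(\alpha),\qquad
\kappa_0(\alpha)\equiv\frac1{\Xi_{Z_{rmt}}(\alpha)}-2 .
\end{equation}
In particular $\Xi_S>\Xi_{Z_{rmt}}$. When $\mathbf Z_{avg}$ is also diagonal, we
prove that
\begin{equation}\label{mono}
\kappa\equiv\frac{1/\Xi_S-2}{1-T}
\quad\text{decreases strictly from $\kappa_0$ to $\kappa_1$ as $T$ goes from 0 to 1,}
\end{equation}
where $\kappa_1(\alpha)>0$ is given in Eq.~(\ref{kappa1}). This confines $\Xi_S$
from both sides.

In Sec.~II we recall the model and compute the variances at fixed reflection
eigenvalues. In Sec.~III we prove statement (\ref{mono}), use it to prove
Eq.~(\ref{main}), and examine the sharpness of the results.

\section{Theory}

\subsection{Universal Statistics of the Normalized Matrices}

With $\gamma=4\pi\alpha$, the known impedance variance ratio is \cite{Zheng,SFS}
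\begin{equation}\label{kappa0}
\kappa_0=1-\int_0^\infty e^{-s}\,b_2(s/\gamma)\,ds .
\end{equation}
Here $b_2(\tau)=1-2\tau+\tau\ln(1+2\tau)$ for $\tau\le1$, and
$b_2(\tau)=\tau\ln[(2\tau+1)/(2\tau-1)]-1$ for $\tau>1$. At $\alpha=0$ the
impedance variances diverge, and we use the limiting value $\kappa_0=1$.

The normalized scattering matrix
$\mathbf S_n=(\mathbf Z_n-\mathbf 1)(\mathbf Z_n+\mathbf 1)^{-1}$ describes the
cavity with perfectly matched ports. Brouwer and Beenakker showed that
\cite{BB}
\begin{equation}\label{iso}
\mathbf S_n=\mathbf U\,\mathrm{diag}(\sqrt{r_1},\sqrt{r_2})\,\mathbf U^{T},
\end{equation}
where $\mathbf U$ is uniformly distributed on $U(2)$ and independent of the
reflection eigenvalues $r_1,r_2$. One has $0<r_i<1$ with probability one for
$\alpha>0$, and $r_i=1$ for $\alpha=0$. We write $e_1=r_1+r_2$ and $e_2=r_1r_2$.

Averaging over the overall phase of $\mathbf U$ shows that the powers
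$\mathbf S_n^k$, $k\ge1$, have zero mean and are mutually uncorrelated.
Invariance under real orthogonal matrices fixes the form of their covariances,
\begin{equation}\label{tensor}
4\av{(\mathbf S_n^k)_{ab}(\mathbf S_n^k)_{cd}^*}_{\mathbf U}
=u_k\,\delta_{ab}\delta_{cd}+v_k\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\end{equation}
We define $u(x)=\sum_{k\ge1}u_kx^k$ and $v(x)=\sum_{k\ge1}v_kx^k$. These still
depend on $r_1$ and $r_2$. Since
$\mathbf Z_n=\mathbf 1+2\sum_{k\ge1}\mathbf S_n^k$ for $\alpha>0$, the
covariances of $\mathbf Z_n$ have the form (\ref{tensor}) with coefficients
$\av{u(1)}$ and $\av{v(1)}$. Therefore
\begin{equation}\label{k0uv}
\kappa_0=\av{u(1)}/\av{v(1)} .
\end{equation}

\subsection{Port Coupling and Short Ray Trajectories in the RCM}

For the impedance, the effect of $\mathbf Z_{avg}$ is elementary. Contracting
the covariances of $\mathbf Z_n$ with $\mathbf R_{avg}^{1/2}$ gives
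\begin{equation}\label{XiZ}
\Xi_Z=\Xi_{Z_{rmt}}+(1-\Xi_{Z_{rmt}})\,
\frac{R_{avg,12}^2}{R_{avg,11}R_{avg,22}} .
\end{equation}
The last term is the correction neglected in Ref.~\cite{Yeh}.

For the scattering matrix we use the standard reduction to transmission
eigenchannels \cite{EW,MPS}. With $\mathbf G=(\mathbf Z_{avg}+\mathbf 1)^{-1}$,
Eq.~(\ref{rcm}) is equivalent to
\begin{equation}
\mathbf S=\av{\mathbf S}+\mathbf t\,\mathbf S_n(\mathbf 1-\mathbf S'\mathbf S_n)^{-1}\mathbf t^T,
\end{equation}
where $\av{\mathbf S}=\mathbf 1-2\mathbf G$,
$\mathbf t=2\mathbf G\mathbf R_{avg}^{1/2}$ and
$\mathbf S'=\mathbf 1-2\mathbf R_{avg}^{1/2}\mathbf G\mathbf R_{avg}^{1/2}$.
These are the blocks of a symmetric unitary $4\times4$ matrix. Its polar
decomposition reads $\av{\mathbf S}=-\mathbf V\bm\rho\mathbf V^T$,
$\mathbf t=\mathbf V\mathbf T^{1/2}\mathbf W^T$ and
$\mathbf S'=\mathbf W\bm\rho\mathbf W^T$. Here $\mathbf V$ and $\mathbf W$ are
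unitary, $\mathbf T=\mathrm{diag}(T_1,T_2)$ with $0<T_a\le1$, and
$\bm\rho=(\mathbf 1-\mathbf T)^{1/2}$. By Eq.~(\ref{iso}) we can absorb
$\mathbf W$ into $\mathbf U$, so that in distribution
\begin{equation}\label{canon}
\mathbf S-\av{\mathbf S}=\mathbf V\mathbf F\mathbf V^T,\qquad
\mathbf F=\mathbf T^{1/2}\mathbf S_n(\mathbf 1-\bm\rho\,\mathbf S_n)^{-1}\mathbf T^{1/2}.
\end{equation}

If $T_1=T_2=1-x$, then $\mathbf F=(1-x)\sum_{k\ge1}x^{(k-1)/2}\mathbf S_n^k$. Its
covariances have the form (\ref{tensor}), with coefficients $\av{u(x)}$ and
$\av{v(x)}$ up to a common factor. For equally coupled ports with diagonal
$\mathbf Z_{avg}$ we have $T_1=T_2=T$ and can take $\mathbf V$ diagonal. Hence
\begin{equation}\label{kuv}
\kappa=\frac{\av{u(x)}}{x\,\av{v(x)}},\qquad x=1-T .
\end{equation}

\subsection{Variances at Fixed Reflection Eigenvalues}

We now compute $u$ and $v$. Write
\begin{equation}
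\mathbf S_n=\begin{pmatrix}\sigma_3+i\sigma_1&i\sigma_2\\
i\sigma_2&\sigma_3-i\sigma_1\end{pmatrix},\qquad
\bm\sigma\cdot\bm\sigma=\det\mathbf S_n,\qquad
\bm\sigma\cdot\bm\sigma^*=e_1/2 .
\end{equation}
The group $SU(2)$ preserves both products and acts on the complex vector
$\bm\sigma$ by real rotations. Let
$\mathbf p=\bm\sigma/\sqrt{\bm\sigma\cdot\bm\sigma}$ and $p_3=\cos\theta$. Then
$\mathbf S_n=(\det\mathbf S_n)^{1/2}(\cos\theta\,\mathbf 1+\mathbf K)$, where
$\mathbf K$ is traceless, $\mathbf K^2=-\sin^2\theta\,\mathbf 1$ and
$\frac12\mathrm{tr}\,\mathbf K\mathbf K^\dagger=\mathbf p\cdot\mathbf p^*-|p_3|^2$.
It follows that
\begin{equation}
\mathbf S_n^k=(\det\mathbf S_n)^{k/2}
\Big(\cos k\theta\,\mathbf 1+\frac{\sin k\theta}{\sin\theta}\,\mathbf K\Big).
\end{equation}
Comparing the trace and the traceless part with Eq.~(\ref{tensor}) gives
$u_k+v_k=4e_2^{k/2}g_k$ and $v_k=2e_2^{k/2}h_k$, where
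\begin{equation}\label{gh}
g_k=\overline{\cos k\theta\cos k\theta'},\qquad
h_k=\overline{\sin k\theta\sin k\theta'\cos\chi},\qquad
\cos\chi=\frac{\cos\psi-\cos\theta\cos\theta'}{\sin\theta\sin\theta'} .
\end{equation}
The bar is the average over a real unit vector $\mathbf n$, with
$\cos\theta=\mathbf n\cdot\mathbf p$, $\cos\theta'=\mathbf n\cdot\mathbf p'$ and
$\cos\psi=\mathbf p\cdot\mathbf p'$. It is to be evaluated at
$\mathbf p'=\mathbf p^*$, where $\cos\psi=e_1/(2\sqrt{e_2})$.

Both averages are rotation-invariant polynomials in the components of
$\mathbf p$ and $\mathbf p'$. Since
$\mathbf p\cdot\mathbf p=\mathbf p'\cdot\mathbf p'=1$, they are polynomials in
$\cos\psi$. We may therefore compute them for real unit vectors separated by an
angle $0<\psi<\pi$. Then $\chi$ is the angle at $\mathbf n$ of the spherical
triangle $(\mathbf n,\mathbf p,\mathbf p')$. In the coordinates
$\xi=\theta-\theta'$ and $\zeta=\theta+\theta'$, the normalized area element,
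counting both hemispheres, is $d\xi\,d\zeta/(4\pi\sin\chi)$. Also
$\tan^2(\chi/2)=(\cos\xi-\cos\psi)/(\cos\psi-\cos\zeta)$. Thus
\begin{equation}
g_k\pm h_k=\frac1{8\pi}\int_{-\psi}^{\psi}\!d\xi\int_\psi^{2\pi-\psi}\!d\zeta\,
\Big[\Big(\tan\frac\chi2\Big)^{\mp1}\cos k\xi
+\Big(\tan\frac\chi2\Big)^{\pm1}\cos k\zeta\Big].
\end{equation}
Each term factorizes. Its dependence on $k$ is through
$J_k=\int\cos k\phi\,|\cos\phi-\cos\psi|^\nu d\phi$, with $\nu=\mp1/2$ and with
limits at consecutive zeros of $\cos\phi-\cos\psi$. Integrating the derivative
of $\sin k\phi\,|\cos\phi-\cos\psi|^{\nu+1}$ between these limits gives
\begin{equation}
(k+\nu+1)J_{k+1}+(k-\nu-1)J_{k-1}=2k\cos\psi\,J_k .
\end{equation}
Set $N_k=e_2^{k/2}(g_k+h_k)$ and $C_k=2e_2^{k/2}(h_k-g_k)$. From Eq.~(\ref{gh}),
$g_0=1$, $h_0=0$, $g_1=\frac13\cos\psi$ and $h_1=\frac23\cos\psi$. We obtain, for
$k\ge1$,
\begin{align}
(2k+1)N_{k+1}+(2k-1)e_2N_{k-1}&=2ke_1N_k,& N_0&=1,& N_1&=e_1/2,\label{recN}\\
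(2k+3)C_{k+1}+(2k-3)e_2C_{k-1}&=2ke_1C_k,& C_0&=-2,& C_1&=e_1/3.\label{recC}
\end{align}
In terms of $N=\sum_{k\ge1}N_kx^k$ and $C=\sum_{k\ge1}C_kx^k$,
\begin{equation}\label{uvNC}
u=N-\tfrac32C,\qquad v=N+\tfrac12C .
\end{equation}

Let a dot denote $x\,\partial/\partial x$, and define
\begin{equation}
d_i=\frac{xr_i}{1-xr_i},\qquad D=\frac{d_1+d_2}2,\qquad E=d_1d_2\in[0,D^2].
\end{equation}
Multiplying Eqs.~(\ref{recN}) and (\ref{recC}) by $x^{k+1}$ and summing gives
\begin{equation}\label{ode}
\dot N=(D+\tfrac12)N+\tfrac12D,\qquad \dot C=D-(D+\tfrac12)C .
\end{equation}
With $\delta(x)=\sqrt{(1-xr_1)(1-xr_2)}$ we have $D=-\dot\delta/\delta$. The
unique power series solutions of Eq.~(\ref{ode}) are then
\[
N=-\frac{\sqrt x}{2\delta(x)}\int_0^x\frac{\delta'(y)}{\sqrt y}\,dy,\qquad
C=1-\frac{\delta(x)}{2\sqrt x}\int_0^x\frac{dy}{\sqrt y\,\delta(y)} .
\]
The substitution $y=xs^2$ puts them in the final form
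\begin{equation}\label{NC}
N=\int_0^1\frac{D+Ew}{q}\,ds,\qquad C=1-\int_0^1\frac{ds}{q},\qquad
q=\sqrt{1+2Dw+Ew^2},\quad w=1-s^2 .
\end{equation}

\section{Analysis of the Variance Ratios}

\subsection{Dependence on the Port Coupling}

We first prove statement (\ref{mono}). Equation (\ref{kuv}) is a ratio of
averages, so monotonicity at fixed $r_1,r_2$ would not be enough. We need an
inequality that survives averaging. Define
\begin{align}
P&=\dot u-2u=(D-\tfrac32)N+(\tfrac32D+\tfrac{15}4)C-D,\label{P}\\
Q&=u+\dot C-C=N+D-(D+3)C,\label{Q}
\end{align}
where we have used Eq.~(\ref{ode}). For $0<x<1$ all series converge uniformly in
$r_1,r_2$, so we can differentiate under the average. Since $v=u+2C$,
\begin{equation}\label{kdot}
x\av v^2\,\dot\kappa=\av{\dot u-u}\av v-\av u\av{\dot v}
=2\av C\av P-\av Q^2+\av{\dot C-C}^2 .
\end{equation}

We have $1\le q\le1+Dw$ and $\int_0^1w\,ds=2/3$. For $D>0$, Jensen's inequality
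therefore gives
\begin{equation}\label{Cplus}
0<C<C_+\equiv\frac{2D}{3+2D}.
\end{equation}
Hence $\dot C-C=D-(D+\frac32)C>0$. Equation (\ref{NC}) also gives $N\ge D(1-C)$,
so that $u\ge\dot C-C>0$ and $Q>0$. We will show that
\begin{equation}\label{key}
\Delta\equiv2CP-Q^2\ge0\qquad\text{for all } D>0,\ \ 0\le E\le D^2 .
\end{equation}
The Cauchy-Schwarz inequality then gives $2\av C\av P\ge\av Q^2$, and
Eq.~(\ref{kdot}) gives $\dot\kappa>0$.

\textit{Reduction to $E=0$ and $E=D^2$.} Because $C$ and $Q$ are positive,
$\Delta\ge0$ is equivalent to
\begin{equation}
L\equiv P-2\eta Q+2\eta^2C\ge0\qquad\text{for all }\eta\ge0 .
\end{equation}
Fix $D$ and $\eta$. By Eqs.~(\ref{P}) and (\ref{Q}), $L=aC+bN-(1+2\eta)D$, where
$a=\frac32D+\frac{15}4+2\eta(D+3)+2\eta^2>0$ and $b=D-\frac32-2\eta$. We claim
that $L$, as a function of $E$, takes its minimum at an end of $[0,D^2]$.

Let $I_j=\int_0^1w^jq^{-3}ds$. From Eq.~(\ref{NC}),
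\begin{equation}
\partial_EC=\tfrac12I_2>0,\qquad
\partial_EN=I_1+\tfrac32DI_2+\tfrac12EI_3>0 .
\end{equation}
If $b\ge0$, then $L$ is increasing and the claim holds. To treat $b<0$, note that
$sw/q$ vanishes at $s=0$ and $s=1$, and that $\partial_w(w/q)=(1+Dw)/q^3$.
Integrating $d(sw/q)/ds$ therefore gives $EI_3=2I_0+(2D-3)I_1-4DI_2$, and so
\begin{equation}
\frac{\partial_EN}{\partial_EC}=\frac{2I_0+(2D-1)I_1}{I_2}-D .
\end{equation}
The fraction on the right is the mean of $\varphi(w)=2w^{-2}+(2D-1)w^{-1}$ under
the probability measure $w^2q^{-3}ds/I_2$. Its derivative with respect to $E$ is
the covariance of $\varphi$ and $-\frac32(w/q)^2$ under that measure. Both
functions decrease on $0<w\le1$, so the covariance is nonnegative. For $b<0$ the
bracket in $\partial_EL=\partial_EC\,[a+b\,\partial_EN/\partial_EC]$ is thus
nonincreasing in $E$. The derivative can change sign only from positive to
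negative, which proves the claim. It remains to verify Eq.~(\ref{key}) at the two
ends.

\textit{The case $E=D^2$.} Here $q=1+Dw$ and $N=D$, and
\begin{equation}
\Delta=(6D+7)DC-4D^2-(D^2+3D+\tfrac32)C^2 .
\end{equation}
Jensen's inequality with the weight $w\,ds$, together with
$\int_0^1w^2ds=8/15$, gives
\begin{equation}
C=\int_0^1\frac{Dw\,ds}{1+Dw}\ge C_-\equiv\frac{10D}{15+12D}.
\end{equation}
As a function of $C$, $\Delta$ is concave, and
\begin{equation}
\Delta(C_-)=\frac{44D^4}{(15+12D)^2},\qquad
\Delta(C_+)=\frac{4D^3(1+D)}{(3+2D)^2}.
\end{equation}
Both values are positive, so $\Delta>0$ throughout $[C_-,C_+]$.

\textit{The case $E=0$.} With $d=2D$ we have $N=D(1-C)$ and
$C=1-d^{-1/2}\arctan\sqrt d$, and
\begin{equation}
2\Delta=(5d+7)\,d\,C-2d^2-3(1+d)^2C^2 .
\end{equation}
We use the continued fraction \cite{AS}
\[
\frac{\arctan\sqrt d}{\sqrt d}
=\frac1{1+}\,\frac d{3+}\,\frac{4d}{5+}\,\frac{9d}{7+}\,\frac{16d}{9+}\cdots .
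\]
Its elements are positive, so the fifth convergent is an upper bound. This gives
\begin{equation}
C\ge C_-\equiv\frac{d\,(315+161d)}{945+1050d+225d^2}.
\end{equation}
Again $\Delta$ is concave in $C$, and
\begin{equation}
\Delta(C_-)=\frac{48d^4(567+504d+22d^2)}{(945+1050d+225d^2)^2},\qquad
\Delta(C_+)=\frac{2d^3}{(3+d)^2}
\end{equation}
are positive. This completes the proof of Eq.~(\ref{key}). Therefore $\kappa$ is
strictly increasing in $x=1-T$.

\textit{The limiting values.} Equations (\ref{recN}) and (\ref{recC}) give
$u_1=0$, $u_2=2(e_1^2+2e_2)/15$ and $v_1=2e_1/3$. As $T\to1$, $\kappa$ therefore
tends to
\begin{equation}\label{kappa1}
\kappa_1=\frac{\av{(r_1+r_2)^2+2r_1r_2}}{5\av{r_1+r_2}} .
\end{equation}
At $T=1$ itself, $u_1=0$ gives $\Xi_S=1/2$. For $T\to0$ and $\alpha>0$, the series
for $v$ and $u+v$ have nonnegative coefficients, so monotone convergence and
Eq.~(\ref{k0uv}) give $\kappa\to\kappa_0$. For $\alpha=0$, $N=x/(1-x)$ diverges
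while $C<1$, so $\kappa\to1=\kappa_0$. This proves statement (\ref{mono}), and
with it
\begin{equation}\label{two}
\frac1{2+(1-T)\kappa_0}<\Xi_S<\frac1{2+(1-T)\kappa_1},\qquad 0<T<1 .
\end{equation}
Since $1/\Xi_S-2=(1-T)\kappa$ is a product of positive decreasing functions,
$\Xi_S$ increases strictly with $T$. Its range on $0<T\le1$ is exactly
$(\Xi_{Z_{rmt}},1/2]$.

The proof that $\dot\kappa>0$ did not use the distribution of $r_1$ and $r_2$.
Equation (\ref{iso}) remains valid when further channels of any strength are
attached, because the Poisson kernel of the full scattering matrix is invariant
under unitary mixing of perfectly matched channels \cite{MPS,BB}. Monotonicity
therefore holds for any two equivalent channels of a multichannel GOE system with
diagonal average scattering matrix, the other channels being held fixed. So does
$2\le1/\Xi_S<3$, which follows from $0<u<v$.

\subsection{Including the Short Ray Trajectories}

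Trajectories between the ports make $\mathbf Z_{avg}$ nondiagonal. The eigenvalues
$T_1$ and $T_2$ in Eq.~(\ref{canon}) then differ in general, even for equally
coupled ports. We reduce this case to the previous one by means of the two
quantities
\begin{equation}
Y(T_1,T_2)=\av{|F_{12}|^2}+\av{F_{11}F_{22}^*},\qquad
\Sigma(T_1,T_2)=\av{\mathrm{tr}\,\mathbf F\mathbf F^\dagger}.
\end{equation}

We need the following result of Ref.~\cite{VWZ}. Consider a lossless GOE cavity
with $M$ channels and with diagonal average scattering matrix, whose entries are
$-\sqrt{1-T_c}$. The fluctuating part of its scattering matrix satisfies
\begin{equation}\label{vwz}
\av{F_{ab}F_{cd}^*}=\int d\mu\prod_{j=1}^M\Pi_j\,
\big[\delta_{ab}\delta_{cd}f_af_c
+(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,T_aT_b\,\mathbf m_a\cdot\mathbf m_b\big].
\end{equation}
Here $d\mu$ is a positive measure on $\lambda_1,\lambda_2>0$, $0<\lambda_0<1$ that
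does not depend on the transmission coefficients, and
\begin{align}
\Pi_a&=\frac{1-T_a\lambda_0}{\sqrt{(1+T_a\lambda_1)(1+T_a\lambda_2)}},\qquad
f_a=T_a\sqrt{1-T_a}\Big(\frac{\lambda_1}{1+T_a\lambda_1}
+\frac{\lambda_2}{1+T_a\lambda_2}+\frac{2\lambda_0}{1-T_a\lambda_0}\Big),\nonumber\\
\mathbf m_a&=\Big(\frac{\sqrt{\lambda_1(1+\lambda_1)}}{1+T_a\lambda_1},\
\frac{\sqrt{\lambda_2(1+\lambda_2)}}{1+T_a\lambda_2},\
\frac{\sqrt{2\lambda_0(1-\lambda_0)}}{1-T_a\lambda_0}\Big).
\end{align}
Uniform loss is the limit $M\to\infty$ with $T_j=\gamma/M$ for $j\ge3$ \cite{BB}.
We prove two inequalities at finite $M$, and both pass to this limit. Write
$d\nu=d\mu\prod_{j\ge3}\Pi_j$.

First, $Y(T_1,T_2)$ is the inner product in $L^2(d\nu)$ of the two vectors
$\Pi_a(f_a,T_a\mathbf m_a)$, $a=1,2$. Hence
\begin{equation}\label{Yineq}
Y(T_1,T_2)\le\sqrt{Y(T_1,T_1)\,Y(T_2,T_2)} .
\end{equation}

Second, $\Sigma$ obeys the opposite inequality. Unitarity of the $M\times M$
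scattering matrix gives $\sum_{b=1}^M\av{|F_{ab}|^2}=T_a$. Subtracting the terms
with $b\ge3$, we find
\begin{equation}
\Sigma(T_1,T_2)=T_1+T_2-\int d\nu\,(T_1\Pi_2B_1+T_2\Pi_1B_2),\qquad
B_a=\Pi_a\mathbf m_a\cdot\sum_{j\ge3}T_j\mathbf m_j .
\end{equation}
Consequently
\begin{equation}
\Sigma(T_1,T_2)-\frac{T_2}{2T_1}\Sigma(T_1,T_1)-\frac{T_1}{2T_2}\Sigma(T_2,T_2)
=\int d\nu\,(T_1\Pi_2-T_2\Pi_1)(B_2-B_1).
\end{equation}
Both $\Pi_a$ and each component of $\Pi_a\mathbf m_a$ decrease with $T_a$, since
the factor $1-T_a\lambda_0$ cancels in the third component. The two factors in the
integrand therefore have the same sign, and the integral is nonnegative. By the
inequality of arithmetic and geometric means,
\begin{equation}\label{Sineq}
\Sigma(T_1,T_2)\ge\sqrt{\Sigma(T_1,T_1)\,\Sigma(T_2,T_2)} .
\end{equation}

For equal arguments, Eq.~(\ref{tensor}) gives $2Y/\Sigma=H(\av u/\av v)$, where
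$H(z)=(1+z)/(3+z)$. By Sec.~III\,A, $\av u/\av v\le(1-T_a)\kappa_0$ at
$x=1-T_a$. The port transmission coefficients in Eq.~(\ref{Tdef}) are the diagonal
elements of
$\mathbf 1-\av{\mathbf S}\av{\mathbf S}^\dagger=\mathbf V\mathbf T\mathbf V^\dagger$,
so $T=(T_1+T_2)/2$. As $H$ is increasing and concave, Eqs.~(\ref{Yineq}) and
(\ref{Sineq}) give
\begin{equation}\label{Hbound}
\frac{2Y(T_1,T_2)}{\Sigma(T_1,T_2)}
\le\sqrt{H\big((1-T_1)\kappa_0\big)\,H\big((1-T_2)\kappa_0\big)}
\le H\big((1-T)\kappa_0\big).
\end{equation}

We now return to the physical ports. If $T_1\ne T_2$, equality of the diagonal
elements of $\mathbf V\mathbf T\mathbf V^\dagger$ forces $|V_{ab}|^2=1/2$. If
$T_1=T_2$, we can arrange the same by multiplying $\mathbf V$ and $\mathbf W$ on
the right by a real rotation, because a quarter turn exchanges $|V_{11}|$ and
$|V_{12}|$. Unitarity then gives $V_{11}V_{22}+V_{12}V_{21}=0$, so that
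$S_{12}-\av{S_{12}}=V_{11}V_{21}F_{11}+V_{12}V_{22}F_{22}$. Since
$\av{F_{11}F_{22}^*}\ge0$ by Eq.~(\ref{vwz}),
\begin{equation}
\Var[S_{12}]\ge\tfrac14\big(\av{|F_{11}|^2}+\av{|F_{22}|^2}-2\av{F_{11}F_{22}^*}\big)
=\tfrac14(\Sigma-2Y).
\end{equation}
On the other hand, $\Sigma$ is unchanged by $\mathbf V$, so
\begin{equation}
\Sigma=\Var[S_{11}]+\Var[S_{22}]+2\Var[S_{12}]\ge2\Var[S_{12}]\,(1+1/\Xi_S).
\end{equation}
Combining these with Eq.~(\ref{Hbound}), we obtain
\begin{equation}
1+\frac1{\Xi_S}\le\frac2{1-2Y/\Sigma}\le3+(1-T)\kappa_0 ,
\end{equation}
which is Eq.~(\ref{main}).

\subsection{Sharpness, Unequal Ports, and Published Data}

At any fixed loss, statement (\ref{mono}) shows that $\kappa_0$ in
Eq.~(\ref{main}) cannot be replaced by a smaller constant. At any fixed $T$, the
factor $1-T$ cannot be reduced either. To see this, take $\gamma\gg1$ in the joint
density of the reflection eigenvalues given in Ref.~\cite{BB}. It becomes
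proportional to $|r_1-r_2|e^{-\gamma(r_1+r_2)/2}$, which gives
$\av{e_1}=6/\gamma$, $\av{e_1^2}=48/\gamma^2$ and $\av{e_2}=6/\gamma^2$, each with
a relative correction of order $1/\gamma$. By Eqs.~(\ref{kappa0}) and
(\ref{kappa1}), both $\kappa_0$ and $\kappa_1$ equal $2/\gamma+O(\gamma^{-2})$.
The ratio of the two sides of Eq.~(\ref{main}) thus tends to one for diagonal
$\mathbf Z_{avg}$, and Eq.~(\ref{two}) gives, uniformly in $T$,
\begin{equation}
\Xi_S=\frac12-\frac{1-T}{8\pi\alpha}+O(\alpha^{-2}).
\end{equation}
The two bounds remain comparable in the lossless case, where $\kappa_0=1$ and
$\kappa_1=3/5$.

The assumption of equal coupling cannot be dropped. Take $\alpha=0$, diagonal
$\mathbf Z_{avg}$, $T_1=1$ and $T_2=\epsilon$. By Eq.~(\ref{iso}),
$t=|S_{n,12}|$ is uniform on $[0,1]$ and $|S_{n,22}|^2=1-t^2$. Averaging
Eq.~(\ref{canon}) over the phase of $S_{n,22}$ gives, as $\epsilon\to0$,
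\begin{equation}
\Var[S_{12}]=\int_0^1\frac{\epsilon\,t^2\,dt}{\epsilon+(1-\epsilon)t^2}\sim\epsilon,
\qquad
\Var[S_{22}]=\int_0^1\frac{\epsilon^2(1-t^2)\,dt}{\epsilon+(1-\epsilon)t^2}
\sim\frac\pi2\,\epsilon^{3/2}.
\end{equation}
Since $\Var[S_{11}]=1-\Var[S_{12}]$, we find
$\Xi_S\sim\sqrt{2/\pi}\,\epsilon^{1/4}\to0$.

The six data sets of Yeh \textit{et al.}, with $\alpha$ from 0.02 to 9.31, give
$(\Xi_Z,\Xi_S)=(0.39,0.41)$, $(0.44,0.48)$, $(0.48,0.50)$, $(0.48,0.48)$,
$(0.502,0.508)$ and $(0.487,0.503)$ \cite{Yeh}. They were taken in frequency
ranges where the last term of Eq.~(\ref{XiZ}) is small, and all of them have the
ordering $\Xi_S\ge\Xi_Z$. This is only a consistency check, because the
transmission coefficients are not reported and the measured ratios carry a
finite-sample bias.

\section{Conclusion}

We have shown that, for equally coupled ports, the universal function
$\Xi_{Z_{rmt}}(\alpha)$ is the greatest lower bound of the scattering variance
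ratio over all couplings and all short ray trajectories. The distance from the
matched value $1/2$ is limited by Eq.~(\ref{main}), in which the loss and the
coupling enter as separate factors. For diagonal $\mathbf Z_{avg}$ the ratio is
strictly increasing in $T$ and obeys the two-sided bound (\ref{two}).

Compared with the previous analyses \cite{Zheng,Yeh,SFS}, this work makes two
contributions. One is a sharp relation between the two variance ratios that holds
at every loss and includes short ray trajectories. The other is the closed form
(\ref{uvNC}) and (\ref{NC}) of the variances at fixed reflection eigenvalues,
which leads to a proof of monotonicity in the coupling for any distribution of
those eigenvalues. Our statements concern ensemble variances and do not address
finite samples. We have not proved that $\Xi_S$ is monotonic in $\alpha$ at fixed
$T$.

\end{document}
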